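\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ball}{\overline{\HH}{}^3}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GP}[2]{(#1\,.\,#2)}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Sharp moment conditions for the singularity of Cannon--Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

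\begin{abstract}
Let $M$ be a closed hyperbolic $3$-manifold that fibers over the circle with fiber $S$. The Cannon--Thurston map carries the hitting measure of a random walk on $\pi_1(S)$ to the $2$-sphere. We determine exactly which moment conditions on the walk force the image to be singular with respect to the hitting measures of $\pi_1(M)$.

\medskip
There are two thresholds, each given by an integral test that is both necessary and sufficient. Against Lebesgue measure, and against walks on $\pi_1(M)$ with finite first moment, the threshold is the logarithmic moment. Against arbitrary walks on $\pi_1(M)$, it is the moment of $\exp((\log|g|)^{2/3})$. For hyperbolic group extensions with non-amenable quotient, we show that singularity holds with no moment condition on either walk.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed orientable hyperbolic $3$-manifold that fibers over the circle with connected fiber $S$. We write $G=\pi_1(M)$ and $H=\pi_1(S)$, so that $H$ is the kernel of an epimorphism $\phi\colon G\to\ZZ$. Fix $t\in G$ with $\phi(t)=1$. The automorphism $f(g)=tgt^{-1}$ of $H$ represents the pseudo-Anosov monodromy. Cannon and Thurston \cite{CT} constructed a continuous $H$-equivariant surjection $\iota$ from $S^1_\infty=\partial\HH^2$ to $S^2_\infty=\partial\HH^3$. Random walks on $H$ and on $G$ thus give two families of measures on the same sphere.

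\medskip
We call a probability measure on a hyperbolic group \emph{non-elementary} if its support generates a subgroup that is not virtually cyclic, and \emph{generating} if its support generates the whole group as a semigroup.

\begin{definition}
The \emph{surface measure} $\nu_\mu$ of a non-elementary probability measure $\mu$ on $H$ is the pushforward by $\iota$ of its hitting measure on $S^1_\infty$.
\end{definition}

\begin{definition}
A \emph{$3$-manifold measure} is the hitting measure $\nu_m$ on $S^2_\infty$ of a generating probability measure $m$ on $G$. It is \emph{integrable} if $m$ can be chosen with finite first moment for a word metric on $G$.
\end{definition}

Lebesgue measure on $S^2_\infty$ is an integrable $3$-manifold measure, see Theorem~\ref{theorem:LS}.

\medskip
Gadre, Maher, Pfaff and Uyanik \cite[Theorem 4]{GMPU} proved that surface measures and $3$-manifold measures are mutually singular when both walks are generating and have finite exponential moment. Their statement also admits walks on $H$ with no moment condition. It cannot hold in that generality, because Kim and Zimmer \cite[Proposition 6.1]{KZ2} realize the class of certain $3$-manifold measures by walks on $H$. In the positive direction, Kim and Zimmer \cite[Corollary 1.6]{KZ2} prove singularity when both walks have finite first moment for the word metric of $G$. Hamenst\"adt \cite{Ham} proves singularity with respect to every totally ergodic measure class for symmetric generating walks with finite first moment for the word metric of $H$. She also remarks that the examples of Kim and Zimmer seem to have at most a logarithmic moment.

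\medskip
We find the exact conditions. Let $|g|$ be the word length on $H$ for a fixed finite symmetric generating set. A \emph{moment function} is an increasing homeomorphism $\Phi$ of $[1,\infty)$, and $\mu$ has \emph{finite $\Phi$-moment} if $\sum_{g\ne1}\mu(g)\Phi(|g|)<\infty$.

\begin{theorem}\label{theorem:log}
Let $M$ be a closed hyperbolic $3$-manifold that fibers over the circle.
\begin{enumerate}
\item Suppose that $\mu$ is a non-elementary probability measure on $H$ with
\[ \liminf_{x\to\infty}\ x\,\mu\{g:\log|g|>x\}=0. \]
Then $\nu_\mu$ is singular with respect to every integrable $3$-manifold measure.
\item Suppose that $\lambda$ is Lebesgue measure, or the hitting measure of a symmetric generating measure on $G$ with finite second moment. Then there is a symmetric generating measure $\mu$ on $H$ with $\nu_\mu=\lambda$ and $\sup_{x\ge1} x\,\mu\{g:\log|g|>x\}<\infty$.
\end{enumerate}
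Consequently, a finite $\Phi$-moment forces singularity with respect to Lebesgue measure, or equivalently with respect to all integrable $3$-manifold measures, if and only if
\begin{equation}\label{eq:test1}
\int_e^\infty\frac{\Phi(x)}{(\log x)^2}\,\frac{dx}{x}=\infty .
\end{equation}
\end{theorem}

So $\Phi(x)=(1+\log x)^\alpha$ suffices exactly when $\alpha\ge1$. If nothing is assumed about the walk on $G$, the answer changes.

\begin{theorem}\label{theorem:two thirds}
A finite $\Phi$-moment forces singularity with respect to all $3$-manifold measures if and only if
\begin{equation}\label{eq:test2}
\int_e^\infty\left(\frac{\log\Phi(x)}{\log x}\right)^3\frac{dx}{x}=\infty .
\end{equation}
More precisely:
\begin{enumerate}
\item Suppose that \eqref{eq:test2} holds and that $\mu$ is a non-elementary measure on $H$ with finite $\Phi$-moment. Then $\nu_\mu$ is carried by an $H$-invariant Borel set $F$ whose translates $t^jF$, $j\in\ZZ$, are pairwise disjoint. The set $F$ is null for every $3$-manifold measure, and for every $G$-invariant measure class that is ergodic under all finite index subgroups of $G$.
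\item Suppose that \eqref{eq:test2} fails. Then there are symmetric generating measures $\mu$ on $H$ and $m$ on $G$ such that $\mu$ has finite $\Phi$-moment and $\nu_\mu$ is equivalent to $\nu_m$.
\end{enumerate}
\end{theorem}

So $\Phi(x)=\exp((\log x)^\alpha)$ suffices exactly when $\alpha\ge2/3$. In particular, a finite moment of any order $\epsilon>0$ suffices.

\medskip
The authors of \cite{GMPU} ask about more general hyperbolic extensions $\Gamma$ of a surface group $H$, for which Mitra \cite{Mitra} constructed a Cannon--Thurston map. The quotient $\Gamma/H$ is hyperbolic \cite{Mosher}. If it is infinite and virtually cyclic, then $\Gamma$ is virtually a fibered $3$-manifold group. For every other infinite quotient, moment conditions are unnecessary.

\begin{theorem}\label{theorem:extension}
Suppose that $\Gamma$ is a hyperbolic group and $N$ is a normal subgroup with $\Gamma/N$ non-amenable. Let $\mu$ be a non-elementary probability measure supported in $N$, and let $m$ be a generating probability measure on $\Gamma$. Then their hitting measures on $\partial\Gamma$ are mutually singular.
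\end{theorem}

\subsection{Statistics for typical geodesics}

As in \cite{GMPU}, we tell measures apart by the behavior of typical geodesic rays. The fibration lifts to a height function on $\HH^3$. Up to bounded error, the height along a ray sampled by a surface measure is a concatenation of independent loops based at zero, and a step $g$ contributes a loop of height $O(\log|g|)$.

\medskip
A ray sampled by an integrable $3$-manifold measure spends time $O(n)$ near height zero before it first reaches height $\pm n$. Under a logarithmic moment condition a surface ray spends much longer, and this gives Theorem~\ref{theorem:log}. The same comparison gives the sharp exponent for moments measured in $\HH^3$. Write $\|g\|=d(o,go)$ for a basepoint $o\in\HH^3$.

\begin{theorem}\label{theorem:ambient}
If $\mu$ is a non-elementary measure on $H$ with $\sum_g\mu(g)\|g\|^{1/2}<\infty$, then $\nu_\mu$ is singular with respect to every integrable $3$-manifold measure. The measures in Theorem~\ref{theorem:log}(2) can be chosen to satisfy $\sum_g\mu(g)\|g\|^\alpha<\infty$ for all $0<\alpha<1/2$.
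\end{theorem}

For Theorem~\ref{theorem:two thirds} we use a different statistic. Translation by $t$ raises a ray by one unit, so it is enough to recover from a ray the level at which its loops are based. We do this from the order in which new maximal and minimal heights occur. If the first $e^k$ loops reach height about $y_k$, then each $k$ locates the level with an error of about $y_k/k$, and different values of $k$ are almost independent. These estimates determine the level when $\sum(k/y_k)^2=\infty$. For $y_k=k^{1/\alpha}$ this condition reads $\alpha\ge2/3$. When the series converges, we build a walk on $H$ that hides its level at every scale.

\medskip
Section~\ref{section:background} fixes notation and records the results we quote. Section~\ref{section:singularity} contains the proofs of singularity, and Section~\ref{section:sharp} the examples.

\subsection{Remarks on related work}

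Tukia \cite{Tukia} proved singularity for the two Lebesgue measures. Kim and Zimmer \cite{KZ1} proved singularity with respect to Lebesgue measure for walks on infinite covolume groups with finite first moment in $\HH^3$. Since $\log|g|=O(1+\|g\|)$, Theorem~\ref{theorem:log}(1) contains the results of \cite{KZ1,KZ2} that compare a fiber group with $M$. Theorem~\ref{theorem:two thirds}(1) contains the random walk case of \cite{Ham}. Those papers are more general in other directions: \cite{KZ1,KZ2} treat many other subgroups, and \cite{Ham} treats measure classes of currents that need not come from random walks. The reduction to showing that the monodromy moves the measure class also appears in \cite{Ham}.

\medskip
Several of our tools are adapted from elsewhere. The first return walk in Theorem~\ref{theorem:log}(2) is a classical construction. Its role as a counterexample is already in \cite{KZ2}, and we add the tail estimate. Our regeneration times follow Sznitman and Zerner \cite{SZ} and rely on an estimate of Gou\"ezel \cite{Gouezel}. Renewal times on surface groups were constructed earlier in \cite{HMM}. Section~\ref{section:flat} uses the idea behind Kakutani's theorem on product measures \cite{Kakutani}, and an envelope of the kind used to define smooth sensitivity in \cite{NRS}. The inductive averaging in Section~\ref{section:promote} is modeled on the construction of Liouville measures in \cite{KV,Rosenblatt}. Theorem~\ref{theorem:extension} is a short application of boundary amenability \cite{Adams}.

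\section{Background}\label{section:background}

The letter $C$ denotes a positive constant that may change from line to line.

\subsection{Heights and distortion}

We use the ball model of $\HH^3$ centered at $o$, and write $\ball$ for the closed ball. The quantity $\|g\|$ is comparable to word length in $G$. The fibration lifts to a Lipschitz function $h\colon\HH^3\to\RR$, which we normalize so that
\[ h(o)=0,\qquad h(gx)=h(x)+\phi(g). \]
For $\xi\in S^2_\infty$, let $\gamma_\xi$ be the unit speed ray from $o$ to $\xi$, and put $h_\xi=h\circ\gamma_\xi$. The rays $\gamma_{g\xi}$ and $g\gamma_\xi$ have the same endpoint. Hence they stay within distance $\|g\|$ of each other, and after a translation of time their distance tends to zero. Fix $\Lambda\ge e$ with $|f^{\pm1}(g)|\le\Lambda|g|$ for all $g\in H$.

\begin{lemma}\label{lemma:distortion}
There is a constant $C_*\ge1$ with the following properties.
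\begin{enumerate}
\item If $1\ne g\in H$, then $|h|\le C_*(1+\log|g|)$ on the segment $[o,go]$.
\item Let $x\ge1$, and let $g=g_1\cdots g_n\in H$, where $g_i\in G$, $\|g_i\|\le x$ and $|\phi(g_1\cdots g_i)|\le x$ for all $i$. Then $|g|\le ne^{C_*x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest word for $g$ in $H$ gives a path from $o$ to $go$ of length at most $C|g|$, along which $h$ is uniformly bounded. By \cite[III.H.1.6]{BH}, the segment $[o,go]$ lies within $C(1+\log|g|)$ of this path. This proves (1).

For (2), write each $g_i$ as a word of length at most $Cx$ in $t^{\pm1}$ and the generators of $H$. Then $g$ is a product of at most $Cnx$ elements $f^j(s)$, with $s$ a generator and $|j|\le Cx$. Each has length at most $\Lambda^{Cx}$.
\end{proof}

\subsection{Random walks and hitting measures}

Let $\mu$ be a non-elementary probability measure on a hyperbolic group, and let $w_n=g_1\cdots g_n$ be the random walk with independent steps of law $\mu$. Almost surely $w_n$ converges to a boundary point $\xi$. The law of $\xi$ is non-atomic, and is the unique probability measure $\nu$ on the boundary with $\mu*\nu=\nu$, see \cite[Section 7]{Kai00}. If $\mu$ is generating, then $\nu$ is quasi-invariant under the group.

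\medskip
For $\mu$ on $H$, the measure $\nu_\mu$ is stationary because $\iota$ is equivariant. It is therefore the hitting measure of $\mu$ regarded as a measure on $G$. This is our only use of $\iota$.

\medskip
We write $\GP{x}{y}_z$ for the Gromov product.

\begin{theorem}[{\cite[Theorem 1.3]{Gouezel}}]\label{theorem:gouezel}
For every non-elementary probability measure on $G$ there are $\kappa>0$ and $C$ such that $\PP\big(\GP{w_no}{\xi}_o\le\kappa n\big)\le Ce^{-\kappa n}$ for all $n$.
\end{theorem}

The next statement is the Lyons--Sullivan discretization of Brownian motion \cite{LS}. Symmetry is proved in \cite{BL}, and the moment bound in \cite{BP}.

\begin{theorem}\label{theorem:LS}
The visual measure on $S^2_\infty$ at $o$ is the hitting measure of a symmetric probability measure on $G$ with full support and finite exponential moment.
\end{theorem}

Finally, let $Y_i$ be a random walk on $\ZZ$ whose step is not almost surely zero. Then for all $x\in\ZZ$ and $J,n\ge1$,
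\begin{equation}\label{eq:concentration}
\sum_{i<J}\PP(Y_i=x)\le C\sqrt J,\qquad \PP(|Y_J|\le n)\le Cn/\sqrt J .
\end{equation}
This is clear if the step is constant. Otherwise it follows from the Kolmogorov--Rogozin bound $\sup_x\PP(Y_i=x)\le C/\sqrt{i+1}$, see \cite{Rogozin}.

\subsection{Translates of a hitting measure}

Let $N$ be a normal subgroup of a hyperbolic group $\Gamma$, and let $\nu$ be the hitting measure on $\partial\Gamma$ of a non-elementary measure $\mu$ supported in $N$. Choose positive weights $c_g$ with sum one, and put
\[ \bar\nu=\sum_{g\in N}c_g\,g\nu,\qquad \Gamma_0=\{g\in\Gamma: g\bar\nu\sim\bar\nu\}. \]
Then $\Gamma_0$ is a subgroup containing $N$.

\begin{lemma}\label{lemma:cosets}
The measure $\bar\nu$ is $N$-ergodic. It is carried by a $\Gamma_0$-invariant Borel set $F$ whose translates $gF$, for $g\in\Gamma/\Gamma_0$, are pairwise disjoint. If $\Gamma_0$ has infinite index, then $F$ is null for the hitting measure of every generating measure on $\Gamma$.
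\end{lemma}

\begin{proof}
The restriction of $\nu$ to an $N$-invariant Borel set $A$ is $\mu$-stationary. By uniqueness, $\bar\nu(A)=\nu(A)\in\{0,1\}$. As $N$ is normal, each $g\bar\nu$ is also quasi-invariant and ergodic under $N$, so $g\bar\nu\perp\bar\nu$ for $g\notin\Gamma_0$. Choose a Borel set $F'$ carrying $\bar\nu$ that is null for all of these translates, and put
\[ F=\bigcap_{g\in\Gamma_0}gF'\ \setminus\bigcup_{g\notin\Gamma_0}gF'. \]
This set has the stated properties.

Now let $\lambda$ be the hitting measure of a generating measure $m$. The function $\psi(g\Gamma_0)=\lambda(gF)$ on $\Gamma/\Gamma_0$ is summable and satisfies $\psi(y)=\sum_gm(g)\psi(g^{-1}y)$. If $\psi\ne0$, then the set on which it attains its maximum is finite, non-empty and $\Gamma$-invariant. Hence $\Gamma/\Gamma_0$ is finite.
\end{proof}

\section{Singularity of measures}\label{section:singularity}

In this section we prove the singularity statements of Theorems \ref{theorem:log}, \ref{theorem:two thirds}, \ref{theorem:extension} and \ref{theorem:ambient}. We begin by cutting a typical ray into independent pieces.

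\subsection{Quasigeodesics from regeneration times}

\begin{proposition}\label{prop:regeneration}
Let $\mu$ be a non-elementary probability measure on $G$. There are an event $D$ of positive probability, random times $0=\tau_0<\tau_1<\cdots$ defined on $D$, and a constant $\Delta$, such that the following hold for $\PP_D=\PP(\,\cdot\mid D)$.
\begin{enumerate}
\item The blocks $(g_{\tau_{i-1}+1},\dots,g_{\tau_i})$ are independent and identically distributed, and $\EE_D\tau_1<\infty$. For every $\psi\colon G\to[0,\infty)$,
\[ \EE_D\sum_{j\le\tau_1}\psi(g_j)=\EE_D[\tau_1]\sum_g\mu(g)\psi(g). \]
\item Let $z_i=w_{\tau_i}o$ and $s_i=d(o,z_i)$, and let $\beta$ be the unit speed path that runs through the segments $[z_{i-1},z_i]$ in turn. Then $s_{i+1}-s_i\ge1$. There is a $1$-Lipschitz increasing homeomorphism $\sigma$ of $[0,\infty)$, sending the time at which $\beta$ reaches $z_i$ to $s_i$, with $d(\beta(s),\gamma_\xi(\sigma(s)))\le\Delta$ for all $s$.
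\item Let $\nu^D$ be the law of $\xi$ under $\PP_D$. A Borel set is $\nu_\mu$-null if it is $g\nu^D$-null for every $g$ in the group generated by the support of $\mu$.
\end{enumerate}
\end{proposition}

The event $D$ says that the walk avoids a small ball at infinity. The time $\tau_1$ is a time at which the walk is correctly aligned and after which the same event occurs afresh.

\begin{proof}
The support of $\mu$ contains two non-commuting elements $a$ and $a'$. They have no common fixed point. Let $\zeta$ be the repelling fixed point of $a$, and let $B_\rho=\{x\in\ball:|x-\zeta|<\rho\}$, where distance is Euclidean. As $\nu_\mu$ is non-atomic, the closure of the sample path almost surely misses $\zeta$. So for small $\rho$ the closed set $X=\ball\setminus B_\rho$ contains $o$, and the event
\[ D=\{w_no\in X\text{ for all }n\ge0\} \]
has probability at least $1/2$. We choose such a $\rho$ at which the monotone function $\rho\mapsto\nu_\mu(B_\rho)$ is differentiable.

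The distance formula in the ball model gives $|x-y|\le2e^{-\GP{x}{y}_o}$ for all $x,y\in\ball$. Thus, with $c=\log(4/\rho)$, whenever $g^{-1}o\in B_{\rho/2}$ and $x\in X$ we have
\begin{equation}\label{eq:contraction}
\GP{g^{-1}o}{x}_o\le c,\qquad |gx-go|\le2e^{c-\|g\|}.
\end{equation}
The second bound uses $\GP{gx}{go}_o=\|g\|-\GP{g^{-1}o}{x}_o$. For a constant $L$, large in terms of $c$, put
\[ \Sigma=\{g\in G: gX\subseteq X,\ g^{-1}o\in B_{\rho/2},\ \|g\|\ge L\}. \]
Set $R_0=0$. Let $S_i$ be the first $n>R_{i-1}$ with $w_n\in\Sigma$, and let $R_i$ be the first $n>S_i$ with $w_{S_i}^{-1}w_no\notin X$. Let $\tau=S_i$ if $S_i<\infty=R_i$, and let $\tau=\infty$ if there is no such $i$. Given $S_i<\infty$, the difference $R_i-S_i$ is independent of the past and has the law of the first exit time $R$ from $X$.

\medskip
We first bound $\tau$ on $D$. Let $\Omega_k$ be the event that
\[ \big||\xi-\zeta|-\rho\big|>e^{-\kappa k/2}\quad\text{and}\quad\GP{w_no}{\xi}_o>\kappa n\ \text{ for all }n\ge k. \]
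By Theorem~\ref{theorem:gouezel} and the choice of $\rho$, we have $\PP(\Omega_k^c)\le Ce^{-\kappa k/2}$. Suppose that $k$ is large. On $\Omega_k$, the points $w_no$ with $n\ge k$ either all lie in $X$ or all lie in $B_\rho$. Hence
\[ \PP(k<R<\infty)\le Ce^{-\kappa k/2}. \]
On $D\cap\Omega_k$ the point $\xi$ lies in $X$. By \eqref{eq:contraction}, every $n\ge k$ with $w_n^{-1}o\in B_{\rho/2}$ then has $w_nX\subseteq X$, and so $w_n\in\Sigma$.

Such times $n$ are frequent. Choose an open neighborhood $V$ of the attracting fixed point of $a$ with $a'^{-1}V\cap V=\varnothing$, and choose $j$ with $a^{-j}(\ball\setminus V)\subseteq B_{\rho/2}$. For every $x$, one of $a^{-j}x$ and $a^{-j}a'^{-1}x$ lies in $B_{\rho/2}$. So after any stopping time, the wait until $w_n^{-1}o\in B_{\rho/2}$ has a uniformly exponential tail.

We also have $\PP(R_k<\infty)\le2^{-k}$. Therefore, outside an event of probability at most $Cke^{-c'k}$ with $c'>0$, the following hold on $D$: fewer than $k$ of the times $R_1,R_2,\dots$ are finite, each finite $R_i-S_i$ is at most $k$, and $S_i-R_{i-1}\le2k$ whenever $R_{i-1}$ is finite. This gives $\PP_D(\tau>3k^2)\le Cke^{-c'k}$, and so $\EE_D\tau<\infty$.

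\medskip
Let $\vartheta$ be the shift on sequences of steps. Let $C_n$ be the event that $n=S_i$ for some $i$ and that $w_jo\in X$ for all $j\le n$. It depends only on $g_1,\dots,g_n$. Since $w_nX\subseteq X$ on $C_n$, we have
\[ D\cap\{\tau=n\}=C_n\cap\vartheta^{-n}D. \]
So under $\PP_D$ the steps after time $\tau$ are independent of $(g_1,\dots,g_\tau)$ and again have law $\PP_D$. Putting $\tau_{i+1}=\tau_i+\tau\circ\vartheta^{\tau_i}$ gives independent identically distributed blocks. The identity in (1) follows by computing the limit of $\frac1i\sum_{j\le\tau_i}\psi(g_j)$ with the strong law, once for the blocks and once for the steps.

The product $b_i$ of the $i$th block lies in $\Sigma$, and $b_{i+1}o\in X$. By \eqref{eq:contraction}, $\GP{z_{i-1}}{z_{i+1}}_{z_i}\le c$, while $d(z_{i-1},z_i)\ge L$. For large $L$, the local-to-global property of hyperbolic spaces gives $\GP{o}{z_j}_{z_i}\le c+\delta$ for all $j\ge i$, with $\delta$ a universal constant. Hence $z_i$ is a bounded distance from $\gamma_\xi(s_i)$, and $1\le s_{i+1}-s_i\le d(z_i,z_{i+1})$. Take $\sigma$ affine on each segment. Then (2) follows from convexity of the distance function.

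Finally, by ergodicity of the shift, the event $\vartheta^{-n}D$ almost surely occurs for some $n$. On this event $w_n^{-1}\xi$ is independent of $w_n$ and has law $\nu^D$. This gives (3).
\end{proof}

Suppose now that $\mu$ is supported in $H$. Then $h\circ\beta$ is a concatenation of independent identically distributed loops based at $0$. Let $r$ be the maximum of $|h|$ on the first loop. Since $|w_{\tau_1}|\le\tau_1\max_{j\le\tau_1}|g_j|$, Lemma~\ref{lemma:distortion}(1) and Proposition~\ref{prop:regeneration}(1) give
\begin{equation}\label{eq:loop tail}
\PP_D\big(r>C_*(1+2x)\big)\le C\big(e^{-x}+\mu\{g:\log|g|>x\}\big)\qquad(x\ge0).
\end{equation}

\subsection{Time spent near the fiber}

For $R>0$, let $O_R(\xi,T)$ be the Lebesgue measure of $\{s\le T:|h_\xi(s)|\le R\}$. Let $T_n(\xi)$ be the first time at which $|h_\xi|\ge n$.

\begin{proposition}\label{prop:tight}
Let $\lambda$ be an integrable $3$-manifold measure, and let $R>0$. Then both families of random variables
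\[ \frac{O_R(\xi,T)}{\sqrt T}\quad(T\ge1),\qquad \frac{O_R(\xi,T_n(\xi))}{n}\quad(n\ge1) \]
are tight under $\lambda$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:regeneration} to a generating measure with finite first moment and hitting measure $\lambda$. Tightness passes to countable mixtures and to absolutely continuous measures. So by part (3) it is enough to prove tightness, for each fixed $g\in G$, at the point $g\xi$ under $\PP_D$.

The sequence $Y_i=h(z_i)$ is a random walk on $\ZZ$. Its step is not almost surely zero. Otherwise, on $D$, the walk $\phi(w_n)$ would vanish on a set of times of positive density, contradicting \eqref{eq:concentration} for that walk. Also $\EE_D\,d(o,z_1)<\infty$ by part (1).

By part (2), there is a constant $C_g$ with $|h_{g\xi}(\sigma(s))-h(\beta(s))|\le C_g$ for all $s$. Put $R'=R+C_g$. Since $\sigma$ is $1$-Lipschitz, $O_R(g\xi,s_J)$ is at most the length of the part of the first $J$ segments of $\beta$ on which $|h|\le R'$. The shape of the segment $[z_i,z_{i+1}]$ is independent of $Y_i$, and for each $y\in\HH^3$ at most $2R'+1$ integers $x$ satisfy $|h(y)+x|\le R'$. Hence \eqref{eq:concentration} gives
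\begin{align*}
\EE_D\,O_R(g\xi,s_J)&\le\sum_{x\in\ZZ}\sum_{i<J}\PP_D(Y_i=x)\ \EE_D\,\mathrm{length}\{y\in[o,z_1]:|h(y)+x|\le R'\}\\
&\le C\sqrt J .
\end{align*}
As $s_J\ge J$, the first family is tight.

For the second, take $J=\lceil An^2\rceil$ with $A\ge1$. By \eqref{eq:concentration}, outside an event of probability $C/\sqrt A$ we have $|Y_J|>n+C_g$, and so $T_n(g\xi)\le s_J$. By Markov's inequality, outside another such event we have $O_R(g\xi,s_J)\le An$.
\end{proof}

\begin{proof}[Proof of singularity in Theorems \ref{theorem:log}(1) and \ref{theorem:ambient}]
Let $\lambda$ be an integrable $3$-manifold measure, and apply Proposition~\ref{prop:regeneration} to $\mu$. As $\lambda$ is quasi-invariant, part (3) reduces us to showing that $\nu^D\perp\lambda$. Since $h(z_i)=0$, there is a constant $R$ such that $|h_\xi|\le R$ on every interval $[s_i,s_i+1]$. Thus
\begin{equation}\label{eq:occupation}
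O_R(\xi,s_J)\ge J\qquad\text{for all }J.
\end{equation}

Under the hypothesis of Theorem~\ref{theorem:log}(1), the bound \eqref{eq:loop tail} gives $n_j\to\infty$ with $n_j\PP_D(r>n_j)\to0$. Choose integers $J_j$ with $J_j/n_j\to\infty$ and $J_j\PP_D(r>n_j)\to0$. With probability tending to one, the first $J_j$ loops stay in $[-n_j,n_j]$. In that case $T_{2n_j}(\xi)\ge s_{J_j}$, once $j$ is large. By \eqref{eq:occupation}, the $\nu^D$-measure of the set
\[ \{\xi:O_R(\xi,T_{2n_j}(\xi))\ge J_j\} \]
tends to one. By Proposition~\ref{prop:tight}, its $\lambda$-measure tends to zero. Hence $\nu^D\perp\lambda$.

Under the hypothesis of Theorem~\ref{theorem:ambient}, subadditivity of the square root and Proposition~\ref{prop:regeneration}(1) give $\EE_D\,d(o,z_1)^{1/2}<\infty$. By the Marcinkiewicz--Zygmund strong law, $s_J=o(J^2)$ almost surely. So \eqref{eq:occupation} gives $O_R(\xi,T)/\sqrt T\to\infty$ for $\nu^D$-almost every $\xi$, and Proposition~\ref{prop:tight} again applies.
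\end{proof}

\subsection{Record heights}

For continuous paths $\omega,\omega'\colon[0,\infty)\to\RR$, write $\omega\preceq\omega'$ if there is an increasing homeomorphism $\sigma$ of $[0,\infty)$ with $\omega(s)\le\omega'(\sigma(s))$ for all large $s$. A set $\calU$ of paths is \emph{increasing} if $\omega\in\calU$ and $\omega\preceq\omega'$ imply $\omega'\in\calU$.

\begin{proposition}\label{prop:loops}
Let $\eta$ be a concatenation of independent identically distributed continuous loops in $\RR$ based at $0$, each of duration at least one. Let $r$ be the maximum of $|\eta|$ on the first loop. Suppose that there are numbers $y_k\ge1$ with
\[ \PP(r\ge y_k)\le e^{-k}\quad(k\ge1),\qquad\sum_k(k/y_k)^2=\infty. \]
Then there is an increasing Borel set $\calU$ with $\PP(\eta\in\calU)=0$ and $\PP(\eta+1\in\calU)=1$.
\end{proposition}

At each scale we find a window such that the probability of leaving it through the top changes noticeably when the path is raised by one. We then take a weighted vote over the scales.

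\begin{proof}
Let $U$ and $-V$ be the maximum and the minimum of the first loop. If $U$ has finite essential supremum $U^*$, then $\limsup\eta=U^*$ almost surely, and we take $\calU=\{\limsup\omega\ge U^*+1\}$. If $V$ is essentially bounded, we use $\liminf$ in the same way. So we may assume that $u(a)=\PP(U\ge a)$ and $v(b)=\PP(V\ge b)$ are positive for all integers $a,b\ge0$.

For positive integers $a$ and $b$, let $E(a,b)$ be the set of paths $\omega$ for which there is an $s$ with $\omega(s)\ge a$ and $\omega>-b$ on $[0,s]$. Then $\eta+1\in E(a,b)$ if and only if $\eta\in E(a-1,b+1)$. If $\omega\preceq\omega'$, then
\begin{equation}\label{eq:monotone}
\omega\in E(a,b)\ \Longrightarrow\ \omega'\in E(a,b)\qquad\text{whenever $\min(a,b)$ is large enough.}
\end{equation}
Put $\pi(a,b)=\PP(\eta\in E(a,b))$, and let $q(a,b)$ be the probability that one loop leaves the window $(-b,a)$. Then $\max(u(a),v(b))\le q(a,b)\le u(a)+v(b)$. Whether $\eta\in E(a,b)$ is decided by the first loop that leaves the window, so
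\begin{equation}\label{eq:exit}
\pi(a,b)\le\frac{u(a)}{v(b)},\qquad1-\pi(a,b)\le\frac{v(b)}{u(a)}.
\end{equation}

\medskip
\emph{Case 1: one of the ratios $u(a-1)/u(a)$ and $v(b)/v(b+1)$ is unbounded.} If it is the first, choose $a_j\to\infty$ with $u(a_j-1)\ge4^ju(a_j)$, and let $b_j$ be the largest integer with $v(b_j)\ge2^ju(a_j)$. If it is the second, choose $b_j\to\infty$ with $v(b_j)\ge4^jv(b_j+1)$, and let $a_j$ be the least integer with $u(a_j)\le2^{-j}v(b_j)$. Either way $a_j,b_j\to\infty$, and \eqref{eq:exit} gives
\[ \pi(a_j,b_j)\le2^{-j},\qquad\pi(a_j-1,b_j+1)\ge1-2^{-j}. \]
By the Borel--Cantelli lemma and \eqref{eq:monotone}, the set $\calU=\limsup_jE(a_j,b_j)$ has the required properties.

\medskip
\emph{Case 2: both ratios are at most some constant $A$.} Let $a_k$ and $b_k$ be the least integers with $u(a_k)\le e^{-k}$ and $v(b_k)\le e^{-k}$. They tend to infinity, and both probabilities are at least $e^{-k}/A$. Fix an integer $k_0$ with $Ae^{-k_0}\le1/4$. For $k>k_0$, \eqref{eq:exit} gives
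\[ \pi(a_{k+k_0},b_k)\le\tfrac14,\qquad\pi(a_{k-k_0},b_k)\ge\tfrac34. \]
Put $\ell_k=a_{k+k_0}-a_{k-k_0}\ge1$. There is then an integer $\alpha_k\in(a_{k-k_0},a_{k+k_0}]$ with
\begin{equation}\label{eq:gap}
\pi(\alpha_k-1,b_k)-\pi(\alpha_k,b_k)\ge\frac1{2\ell_k}.
\end{equation}
Write $E_k=E(\alpha_k,b_k)$ and $E_k'=E(\alpha_k-1,b_k)$. For both windows, $q$ is comparable to $e^{-k}$.

The sum of the first $n$ numbers $\ell_k$ is at most $2k_0a_{n+2k_0}\le4k_0y_{n+2k_0}$. By the inequality of arithmetic and geometric means, the geometric mean of the first $n$ numbers $\ell_k^{-2}$ is at least $(n/(4k_0y_{n+2k_0}))^2$. The sum of these bounds diverges. Carleman's inequality $\sum_n(c_1\cdots c_n)^{1/n}\le e\sum_nc_n$ now gives
\[ W_n:=\sum_{k_0<k\le n}\ell_k^{-2}\longrightarrow\infty. \]

Next we bound covariances. Let $k<l$, write $q_k$ and $q_l$ for the exit probabilities of the windows of $E_k$ and $E_l$, and let $I$ be the index of the first loop that leaves the former. Deleting the first $I$ loops from $\eta$ leaves a path $\eta'$ that is independent of $\one_{E_k}(\eta)$. We have $\one_{E_l}(\eta')=\one_{E_l}(\eta)$ unless a deleted loop leaves the window of $E_l$. By Wald's identity this has probability at most $q_l\,\EE I=q_l/q_k$. Hence
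\[ \big|\mathrm{Cov}(\one_{E_k}(\eta),\one_{E_l}(\eta))\big|\le Ce^{k-l}, \]
and the same holds for $E_k'$ and $E_l'$.

Put $Z_n=\sum_{k_0<k\le n}\ell_k^{-1}\one_{E_k}$, and define $Z_n'$ in the same way from the $E_k'$. Both $Z_n(\eta)$ and $Z_n'(\eta)$ have variance at most $CW_n$. Moreover $Z_n(\eta+1)\ge Z_n'(\eta)$, and $\EE Z_n'(\eta)\ge\EE Z_n(\eta)+W_n/2$ by \eqref{eq:gap}. Choose $n_j$ with $W_{n_j}\ge j^2$, and put
\[ \calU=\Big\{\omega:\liminf_{j\to\infty}\frac{Z_{n_j}(\omega)-\EE Z_{n_j}(\eta)}{W_{n_j}}\ge\frac14\Big\}. \]
This set is increasing by \eqref{eq:monotone}. By Chebyshev's inequality and the Borel--Cantelli lemma, the lower limit is almost surely $0$ for $\omega=\eta$, and almost surely at least $1/2$ for $\omega=\eta+1$.
\end{proof}

To relate this to \eqref{eq:test2}, define $x_k>0$ by $\Phi(e^{x_k})=e^k$ for $k\ge1$. For $x\ge x_1$, the quantity $(\log\Phi(e^x))^3$ is comparable to $\sum_{k:\,x_k\le x}k^2$. Integrating against $x^{-3}dx$ shows that
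\begin{equation}\label{eq:series}
\eqref{eq:test2}\text{ holds}\quad\Longleftrightarrow\quad\sum_k(k/x_k)^2=\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:two thirds}(1)]
Apply Proposition~\ref{prop:regeneration} to $\mu$, and let $\eta=h\circ\beta$. Markov's inequality gives $\mu\{\log|g|>x_k\}\le Ce^{-k}$. By \eqref{eq:loop tail} and \eqref{eq:series}, the hypothesis of Proposition~\ref{prop:loops} holds with $y_k=2C_*(1+x_{k+k_1}+k+k_1)$, for a large constant $k_1$. Let $\calU$ be the resulting set.

After a translation of time, the rays $\gamma_{g\xi}$ and $g\gamma_\xi$ are eventually within distance one. So there is a constant $c$, independent of $g$, such that almost surely on $D$,
\[ \eta+\phi(g)-c\ \preceq\ h_{g\xi}\ \preceq\ \eta+\phi(g)+c\qquad\text{for all }g\in G. \]
Let $A=\{\xi:h_\xi-c\in\calU\}$. Then $g\nu^D(A)=0$ for $g\in H$, and $g\nu^D(A)=1$ when $\phi(g)\ge2c+1$.

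Now use the notation of Lemma~\ref{lemma:cosets}, with $\Gamma=G$ and $N=H$. By Proposition~\ref{prop:regeneration}(3), we have $\bar\nu(A)=0$, and $t^j\bar\nu(A)=1$ for all large $j$. Hence $\Gamma_0=H$. The lemma provides the set $F$ and shows that it is null for every $3$-manifold measure.

Finally, the set $\bigcup_jt^{2j}F$ is invariant under $\phi^{-1}(2\ZZ)$ and is disjoint from its image under $t$. It is therefore null for every $G$-invariant measure class that is ergodic under this subgroup.
\end{proof}

\subsection{Non-amenable quotients}

We use amenability of the boundary action of a hyperbolic group $\Gamma$, see \cite{Adams,Kai04}. There are Borel maps $\xi\mapsto p_n^\xi$ from $\partial\Gamma$ to probability measures on $\Gamma$ such that $\sup_\xi\|gp_n^\xi-p_n^{g\xi}\|_1\to0$ for each $g\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{theorem:extension}]
Take $\bar\nu$ and $\Gamma_0$ as in Lemma~\ref{lemma:cosets}. For $\psi\in\ell^\infty(\Gamma/N)$, let $\Theta\psi\in L^\infty(\bar\nu)$ be the weak-$*$ limit, along a fixed free ultrafilter, of the functions
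\[ \xi\longmapsto\sum_{g\in\Gamma}p_n^\xi(g)\,\psi(gN). \]
The map $\Theta$ is linear, positive, unital and $\Gamma_0$-equivariant. Since $N$ acts trivially on $\Gamma/N$, each $\Theta\psi$ is $N$-invariant, and so is constant by ergodicity. Thus $\Theta$ is a $\Gamma_0/N$-invariant mean on $\Gamma/N$, and $\Gamma_0/N$ is amenable. As $\Gamma/N$ is not amenable, $\Gamma_0$ has infinite index, and Lemma~\ref{lemma:cosets} completes the proof.
\end{proof}

\section{Sharpness of the moment conditions}\label{section:sharp}

In this section we construct the non-singular examples.

\subsection{First return measures}

\begin{proposition}\label{prop:first return}
Let $m$ be a symmetric generating measure on $G$ with finite second moment. Then there is a symmetric generating measure $\mu$ on $H$ with $\nu_\mu=\nu_m$ such that, for all $x\ge1$,
\[ \mu\{g:\log|g|>x\}\le C/x,\qquad\mu\{g:\|g\|>x\}\le C/\sqrt x. \]
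\end{proposition}

\begin{proof}
The walk $Y_i=\phi(w_i)$ on $\ZZ$ is symmetric and irreducible with finite variance, and so it is recurrent. Let $T$ be its first return time to $0$, and let $\mu$ be the law of $w_T$. Reversing paths shows that $\mu$ is symmetric. Cutting a word in the support of $m$ at its visits to $H$ shows that $\mu$ is generating. The $\mu$-walk is a subsequence of the $m$-walk, so $\nu_\mu=\nu_m$.

Let $T'$ be the first $i\ge1$ with $Y_i=0$ or $|Y_i|\ge n$. Counting measure is invariant, so an excursion from $0$ visits each integer once on average. Hence $\EE T'\le2n$. The probability that $T'\ne T$ is the effective conductance between $0$ and $\{|y|\ge n\}$. By the Dirichlet principle \cite[Chapter 2]{LP}, applied to $\psi(y)=\max(0,1-|y|/n)$,
\[ \PP(T'\ne T)\le\tfrac12\,\EE\sum_{y\in\ZZ}\big(\psi(y+Y_1)-\psi(y)\big)^2\le\frac{\EE Y_1^2}{n}. \]
By Wald's identity and Markov's inequality, each of the events
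\[ T'>n^2,\qquad\max_{i\le T'}\|g_i\|>n,\qquad\sum_{i\le T'}\|g_i\|>n^2 \]
also has probability at most $C/n$. Outside these four events $\|w_T\|\le n^2$, and Lemma~\ref{lemma:distortion}(2) gives $|w_T|\le n^2e^{C_*n}$.
\end{proof}

Together with Theorem~\ref{theorem:LS}, this proves Theorem~\ref{theorem:log}(2) and completes the proof of Theorem~\ref{theorem:ambient}.

\medskip
For the last assertion of Theorem~\ref{theorem:log}, put $\Psi(x)=\Phi(e^x)$. A measure $\mu$ has finite $\Phi$-moment if and only if $\int_1^\infty\mu\{\log|g|>x\}\,d\Psi(x)<\infty$. By Fubini's theorem, \eqref{eq:test1} is equivalent to $\int_1^\infty x^{-1}d\Psi(x)=\infty$. So if \eqref{eq:test1} holds, a finite $\Phi$-moment implies the hypothesis of part (1). If it fails, the measures in part (2) have finite $\Phi$-moment.

\subsection{A measure class preserved by the monodromy}\label{section:flat}

\begin{proposition}\label{prop:flat}
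Let $p=10^{-4}$. There is a constant $C_1$, depending only on $\Lambda$, with the following property. Suppose that $(u_k)_{k\ge0}$ satisfies
\[ 4/p\le u_k\le u_{k+1}\le2u_k,\qquad\sum_ku_k^{-2}<\infty. \]
Then there is a symmetric generating measure $\mu$ on $H$ such that $t\nu_\mu\sim\nu_\mu$ and
\[ \mu\{g:\log|g|>C_1nu_n\}\le2\cdot4^{-n}\qquad\text{for all }n\ge1. \]
\end{proposition}

Here is the plan.
\begin{enumerate}
\item We build measures $Q_k$ on $H$ that $f$ changes by a factor of at most $e^{1/u_k}$. Let $P_k$ be the law of a product of a geometric number of samples of $Q_k$, with mean about $1/p$. We arrange that $Q_{k+1}$ dominates a multiple of $P_k$ of order $\sqrt p$.
\item Since $\sqrt p$ is much larger than $p$, these relations define a positive recurrent chain on the scales $k$. One excursion of the chain gives one step of $\mu$.
\item The hitting measure is the limit of $P_0*\cdots*P_k$. The effect of $f$ on the factors is square summable, so $f$ preserves its class.
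\item An excursion reaches scale $n$ with exponentially small probability, and below that scale it typically produces an element with $\log|g|=O(nu_n)$.
\end{enumerate}

\begin{proof}
For probability measures $\alpha\ll\alpha'$ on $H$, put $I(\alpha,\alpha')=\sum_g\alpha(g)^2/\alpha'(g)$. By the Cauchy--Schwarz inequality, $I$ is jointly convex, it is submultiplicative under convolution, and $\|\alpha-\alpha'\|_1^2\le I(\alpha,\alpha')-1$. We write $f\alpha$ for the pushforward of $\alpha$ by $f$. We call $\alpha$ \emph{$u$-flat} if $\alpha(f^{\pm1}g)\le e^{1/u}\alpha(g)$ for all $g$. For $u\ge1$ this implies $I(f^{\pm1}\alpha,\alpha)\le1+4/u^2$. We will also use the bounds $u\le\sum_{i\in\ZZ}e^{-|i|/u}\le1+2u$.

\medskip
\emph{Step 1: flat measures.} Let $\upsilon$ be the uniform measure on the generators of $H$, and let $Q_0$ be the normalization of $\sum_{i\in\ZZ}e^{-|i|/u_0}f^i\upsilon$. It is symmetric and $u_0$-flat. Given a symmetric $u_k$-flat probability measure $Q_k$, put
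\[ P_k=\sum_{j\ge0}p(1-p)^jQ_k^{*j}. \]
Then
\begin{equation}\label{eq:chi}
I(f^{\pm1}P_k,P_k)\le\sum_{j\ge0}p(1-p)^j\Big(1+\frac4{u_k^2}\Big)^j\le1+\frac8{pu_k^2}.
\end{equation}
So the function $\nabla_k(g)=|P_k(fg)-P_k(g)|$ has total mass at most $300/u_k$. Define the envelope
\[ \widetilde Q_{k+1}(g)=\sup_{i\in\ZZ}e^{-|i|/u_{k+1}}P_k(f^ig). \]
It is symmetric and $u_{k+1}$-flat, and it dominates $P_k$. Telescoping along the $f$-orbit of $g$ gives
\begin{equation}\label{eq:envelope}
\widetilde Q_{k+1}(g)\le P_k(g)+\sum_{i\in\ZZ}e^{-|i|/u_{k+1}}\nabla_k(f^ig).
\end{equation}
Hence its total mass lies between $1$ and $1+3u_{k+1}\cdot300/u_k<2000$. Let $Q_{k+1}$ be its normalization. With $a=1/2000$ we have
\[ Q_{k+1}\ge aP_k,\qquad(1-p)a\ge4p. \]

\medskip
\emph{Step 2: the random walk.} Consider the following Markov chain on $\{0,1,2,\dots\}$, which emits elements of $H$ as it runs.
\begin{itemize}
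\item From $k\ge1$ it moves to $k+1$ with probability $p$, and to $k-1$ with probability $(1-p)a$. Otherwise it stays at $k$ and emits an independent sample of $(Q_k-aP_{k-1})/(1-a)$.
\item From $0$ it moves to $1$ with probability $p$. Otherwise it stays at $0$ and emits an independent sample of $Q_0$.
\end{itemize}
Start the chain at $0$, and call its path up to the first positive time at which it is at $0$ an \emph{excursion}. Downward moves are at least four times as likely as upward moves. So the chain is positive recurrent, an excursion reaches $n+1$ with probability at most $4^{-n}$, and it makes at most one move from each state on average.

Let $\mu$ be the law of the ordered product of the emissions during an excursion. It is generating, since $\mu\ge(1-p)Q_0$. It is symmetric, since the emission laws are symmetric and an excursion has the same probability as its reversal.

We claim that the product of the emissions during a first passage from $k$ to $k+1$ has law $P_k$. Call this law $P_k'$, and condition on the first move. For $k\ge1$, the inductive hypothesis $P_{k-1}'=P_{k-1}$ gives
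\[ P_k'=p\,\delta_1+(1-p)\big(aP_{k-1}+(Q_k-aP_{k-1})\big)*P_k'=p\,\delta_1+(1-p)\,Q_k*P_k'. \]
The last expression is also valid for $k=0$. The only probability measure solving this equation is $P_k$, which proves the claim.

\medskip
\emph{Step 3: invariance of the class.} By the claim, the product of the emissions from the start until the first visit to $n$ has law $\Pi_n=P_0*\cdots*P_{n-1}$. If the first excursion does not reach $n$, then the process starts afresh at its end. Hence $\|\mu*\Pi_n-\Pi_n\|_1\le2\cdot4^{1-n}$.

Let $\zeta\in S^2_\infty$ be a fixed point of $t$, and put $\nu_n=\Pi_n*\delta_\zeta$. Every weak limit of the $\nu_n$ is $\mu$-stationary, so $\nu_n\to\nu_\mu$ weakly. Since $tg\zeta=f(g)\zeta$, we have $t^{\pm1}\nu_n=(f^{\pm1}\Pi_n)*\delta_\zeta$. By \eqref{eq:chi},
\[ I(f^{\pm1}\Pi_n,\Pi_n)\le\prod_{k\ge0}\Big(1+\frac8{pu_k^2}\Big)=:B<\infty. \]
So every continuous function $\psi$ on $S^2_\infty$ satisfies
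\[ \Big|\int\psi\,d(t^{\pm1}\nu_n)\Big|^2\le B\int\psi^2\,d\nu_n. \]
This inequality passes to the limit, and gives $t^{\pm1}\nu_\mu\ll\nu_\mu$.

\medskip
\emph{Step 4: the tail.} Fix $n\ge1$, and put $\theta=1/(2u_n\log\Lambda)$ and $\mathcal M(\alpha)=\sum_g\alpha(g)|g|^\theta$. The function $|g|^\theta$ is subadditive, and $|f^ig|^\theta\le e^{|i|/(2u_n)}|g|^\theta$. In particular $\mathcal M(Q_k^{*j})\le j\mathcal M(Q_k)$ and $\mathcal M(Q_0)\le5$.

Since $Q_k^{*j}$ is $(u_k/j)$-flat for $j\ge1$, and $u_k\ge4/p$, we have
\[ \nabla_k\le\sum_{j\ge1}p(1-p)^j\,(e^{j/u_k}-1)\,Q_k^{*j}\le\frac1{u_k}\sum_{j\ge1}p(1-p)^j\,je^{jp/4}\,Q_k^{*j}. \]
Thus $\mathcal M(\nabla_k)\le C\mathcal M(Q_k)/u_k$, with $C$ an absolute constant. For $k<n$, the bound \eqref{eq:envelope} now gives
\[ \mathcal M(Q_{k+1})\le\mathcal M(P_k)+\sum_{i\in\ZZ}e^{-|i|/(2u_{k+1})}\mathcal M(\nabla_k)\le C_0\,\mathcal M(Q_k), \]
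with $C_0\ge5$ absolute. So $\mathcal M(Q_k)\le C_0^{k+1}$ for all $k\le n$.

The expected sum of $|g|^\theta$ over the elements $g$ emitted at state $k$ during an excursion is at most $\mathcal M(Q_k)$. An excursion leaves $\{0,\dots,n\}$ with probability at most $4^{-n}$. By subadditivity and Markov's inequality,
\[ \mu\{g:\log|g|>x\}\le4^{-n}+(n+1)C_0^{n+1}e^{-\theta x}. \]
For $x=C_1nu_n$ we have $\theta x=C_1n/(2\log\Lambda)$. The second term is then at most $4^{-n}$, provided $C_1$ is large in terms of $\Lambda$.
\end{proof}

\subsection{From the fiber to the $3$-manifold}\label{section:promote}

It remains to realize the invariant class by a walk on $G$.

\begin{proposition}\label{prop:promote}
Suppose that $\mu$ is a symmetric generating measure on $H$ with $t\nu_\mu\sim\nu_\mu$. Then there is a symmetric generating measure $m$ on $G$ with $\nu_m\sim\nu_\mu$.
\end{proposition}

\begin{proof}
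The measure $\nu=\nu_\mu$ is quasi-invariant under $H$ and under $t$, and so under $G$. Convolution by $\mu$ acts on $L^1(\nu)$, viewed as the space of measures absolutely continuous with respect to $\nu$. This operator is positive, preserves mass and fixes $\nu$. By the mean ergodic theorem and uniqueness of the stationary measure, every probability measure $\alpha\ll\nu$ satisfies
\begin{equation}\label{eq:mean}
\Big\|\frac1J\sum_{j=1}^J\mu^{*j}*\alpha-\nu\Big\|\longrightarrow0\qquad(J\to\infty),
\end{equation}
where the norm is total variation.

We will take $m=\sum_{k\ge0}2^{-k-1}m_k$, where $m_0$ is uniform on a finite symmetric generating set of $G$. Given $m_0,\dots,m_{k-1}$, put
\[ m_{<k}=\sum_{i<k}2^{-i-1}m_i,\qquad B_k=2^{-k}\sum_{j\ge0}m_{<k}^{*j}. \]
So $B_k$ is the law of the product of the steps of the $m$-walk that precede the first step with index at least $k$. Since $B_k*\nu\ll\nu$, by \eqref{eq:mean} we may choose $m_k$ to be an average of convolution powers of $\mu$ with
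\[ \|m_k*B_k*\nu-\nu\|\le2^{-k}. \]
The resulting measure $m$ is symmetric and generating.

A step with index at least $k$ has index exactly $k$ with probability $1/2$. Therefore
\[ B_{k+1}=\sum_{j\ge0}2^{-j-1}B_k*(m_k*B_k)^{*j}. \]
As $\|(m_k*B_k)^{*j}*\nu-\nu\|\le j2^{-k}$, we obtain $\|B_{k+1}*\nu-B_k*\nu\|\le2^{-k}$. So $B_k*\nu$ converges in total variation to a probability measure $\nu'\ll\nu$. The identity $B_k=2^{-k}\delta_1+m_{<k}*B_k$ gives $\|m*B_k-B_k\|_1\le2^{1-k}$. Hence $\nu'$ is $m$-stationary, and $\nu'=\nu_m$.

Finally, $\nu_m$ is quasi-invariant under $H$, and $\nu$ is $H$-ergodic by Lemma~\ref{lemma:cosets}. So $\nu_m\ll\nu$ implies $\nu_m\sim\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:two thirds}(2)]
By \eqref{eq:series}, the numbers $\epsilon_j=(j/x_j)^2$ are summable. We regularize them by setting
\[ \bar\epsilon_k=\sum_{j\ge1}\frac{j\,\epsilon_j}{(j+k)^2}\qquad(k\ge0). \]
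Then $\sum_k\bar\epsilon_k\le2\sum_j\epsilon_j$ and $\bar\epsilon_k/4\le\bar\epsilon_{k+1}\le\bar\epsilon_k$. For $k/2\le j\le k$ we have $\epsilon_j\ge\epsilon_k/4$ and $j/(j+k)^2\ge1/(8k)$, so $\bar\epsilon_k\ge\epsilon_k/64$. Hence the sequence
\[ u_k=\max\Big\{\frac4p,\ \frac1{8C_1\sqrt{\bar\epsilon_k}}\Big\} \]
satisfies the hypotheses of Proposition~\ref{prop:flat}, and $C_1ku_k\le x_k$ for all large $k$.

The resulting measure $\mu$ satisfies $\mu\{g\ne1:\Phi(|g|)>e^k\}\le2\cdot4^{-k}$ for all large $k$. Since $e<4$, it has finite $\Phi$-moment. Proposition~\ref{prop:promote} provides the measure $m$.
\end{proof}

\end{document}
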